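\documentclass[runningheads,envcountsame]{llncs}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\prob}[1]{\textup{LS-CSP}\ensuremath{(#1)}}
\newcommand{\xprob}[1]{\textup{LS-CSP}\ensuremath{^*(#1)}}
\newcommand{\IHSB}{\mbox{\textup{IHS-B}$-$}}

\begin{document}

\title{A short proof of the hardness of losing weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of the hardness of losing weight}
\authorrunning{}
\institute{}

\maketitle

\begin{abstract}
We consider local search for Boolean constraint satisfaction: can a given
satisfying assignment be turned into one of smaller Hamming weight by changing
at most $k$ variables? Krokhin and Marx classified both the parameterized and
the classical complexity of this question for every finite set of constraint
types. We give a short, self-contained proof of both dichotomies. One search
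tree solves all tractable cases, and two elementary reductions account for all
hard ones. The main simplification is that three cases of NP-hardness, which
previously needed three different reductions, have a common cause: two flip
sets whose intersection is not a flip set.
\end{abstract}

\section{Introduction}

A local search algorithm repeatedly replaces its current solution by a better
one nearby. If nearby means that at most $k$ of the $n$ variables change, then
one step can be done by trying $n^{O(k)}$ candidates. Parameterized
complexity~\cite{DF} provides the tools for asking whether $k$ can be removed
from the exponent. This question has been studied for the traveling salesman
problem~\cite{MarxTSP}, for satisfiability~\cite{Szeider}, and for vertex
cover~\cite{Gaspers,KoMo}, among other problems.

For Boolean constraint satisfaction problems (CSP), one can hope to answer such
a question for every finite set $\Gamma$ of allowed relations at once. The model
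is Schaefer's dichotomy for satisfiability~\cite{Schaefer}. Later
classifications cover optimization~\cite{CKS}, solutions of prescribed
weight~\cite{MarxCSP}, and distances between solutions~\cite{BHMS}.

Krokhin and Marx~\cite{KM} proved two dichotomies of this kind for the problem
of finding a lighter satisfying assignment within distance $k$ of a given one.
The problem is fixed-parameter tractable if $\Gamma$ is Horn or flip separable,
and W[1]-hard otherwise (Theorem~\ref{thm:fpt}). It is solvable in polynomial
time if $\Gamma$ is \IHSB{} or width-2 affine, and NP-hard otherwise
(Theorem~\ref{thm:poly}). The longest part of their proof concerns the sets
that are fixed-parameter tractable but NP-hard. It uses one reduction for Horn
relations, a second for affine relations, and a third for the remaining flip
separable relations. To reach these reductions, it analyzes affine relations of
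minimum arity, distinguishes cases by 0-validity and 1-validity, and draws on
the proofs of three lemmas of~\cite{CKS}.\footnote{Our comparisons are with the
arXiv text of~\cite{KM}. We have not compared with the journal version.}

In this paper, we prove both theorems in full without that analysis. In each of
the three cases, some tuple has two flip sets whose intersection is not a flip
set (Lemma~\ref{lem:cross}). This determines four of the eight entries in the
truth table of a ternary relation, and one reduction from exact cover works
whatever the other four are (Lemma~\ref{lem:cover}). Affine relations need no
separate treatment. Two further changes shorten the proofs of both theorems.
Constants and negated variables are simulated once, for all hard cases
(Lemma~\ref{lem:sim}), after which each relation we need is obtained by
substitution into a single constraint. Also, the four tractable classes are
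handled by one algorithm (Lemma~\ref{lem:alg}).

Several ingredients come from earlier work. Section~\ref{sect:fpt} reorganizes
ideas of Krokhin and Marx: the search tree, the use of $k+1$ copies of a
constant and three copies of a variable, and the substitutions in
Lemma~\ref{lem:nonhorn} all occur in~\cite{KM}. The reduction in
Lemma~\ref{lem:or} is the one given for \textsc{Hall Set} by Gaspers et
al.~\cite{Gaspers}. In Section~\ref{sect:poly}, the ternary relation of the Horn
case, and the fact that it yields implication, are known~\cite{CKS,KM}. The
affine case of~\cite{KM} already uses the fact that a small enough cover is
exact. Our decomposition into minimal flip sets parallels Marx's treatment of
weakly separable relations~\cite{MarxCSP}.

Section~\ref{sec:prelim} fixes notation and lists the three standard facts that
we assume. The parameterized dichotomy is proved in Section~\ref{sect:fpt} and
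the classical one in Section~\ref{sect:poly}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Boolean CSP.} Throughout, $\Gamma$ is a finite set of Boolean relations.
A \emph{$\Gamma$-formula} is a conjunction of constraints $R(x_1,\dots,x_r)$
with $R\in\Gamma$, where variables may repeat. The \emph{weight} $w(f)$ of an
assignment $f$ is its number of 1's, and the \emph{distance} of two assignments
is the number of variables on which they differ.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
\prob{\Gamma}\\[5pt]
\begin{tabular}{rp{0.8\linewidth}}
\emph{Input:} & A $\Gamma$-formula $\phi$, an assignment $f$ that satisfies it,
and an integer $k$.\\[3pt]
\emph{Question:} & Is $\phi$ satisfied by some $g$ with $w(g)<w(f)$ at distance
at most $k$ from $f$?
\end{tabular}}}
\end{center}
We call such a $g$ a \emph{solution} of the instance $(\phi,f,k)$. We may assume
that $1\le k\le n$, where $n$ is the number of variables.

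For a tuple $a$ and a set $S$ of coordinates, let $a\oplus S$ be the tuple
obtained by changing the entries of $a$ in $S$. If $a$ and $a\oplus S$ both
belong to $R$, then $S$ is a \emph{flip set} of $a$. A relation $R$ is
\begin{itemize}
\item \emph{Horn} if it is a conjunction of clauses with at most one positive
literal each;
\item \emph{\IHSB} if it is a conjunction of clauses $(x)$, clauses $(x\to y)$,
and \emph{negative} clauses $(\neg x_1\vee\dots\vee\neg x_m)$;
\item \emph{flip separable} if, for every $a\in R$ and all flip sets
$S\subseteq T$ of $a$, the set $T\setminus S$ is a flip set of $a$;
\item \emph{width-2 affine} if it is a conjunction of equations modulo 2 with at
most two variables each.\footnote{This is the usual definition~\cite{CKS}. The
one printed in~\cite{KM} mentions only $x=y$ and $x\ne y$, but $x=0$ and $x=1$
must be allowed as well. Otherwise the set consisting of $x\ne y$ and $x=0$,
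which is solvable in polynomial time, would fall on the hard side of
Theorem~\ref{thm:poly}.}
\end{itemize}
The set $\Gamma$ has one of these properties if all its members do. The empty
relation has all four and cannot occur in an instance, so we assume that all
relations in $\Gamma$ are nonempty. Every \IHSB{} relation is Horn. Every
width-2 affine relation is flip separable, since its flip sets are the sets that
contain an even number of the variables of each equation. We use the following
classical fact (see~\cite{CKS}).
\begin{description}
\item[(F1)] A relation is Horn if and only if it is closed under the
coordinatewise minimum of two tuples.
\end{description}

Similarly, a set $X$ of variables is a flip set of a satisfying assignment $f$
if $f\oplus X$ is satisfying. Closure under minimum and flip separability pass
from the relations to the set of satisfying assignments of a formula, as they
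can be checked one constraint at a time.

\medskip\noindent
\textbf{Parameterized complexity.} The parameter of \prob{\Gamma} is $k$. A
problem is \emph{fixed-parameter tractable} (FPT) if it can be solved in time
$h(k)$ times a polynomial in the input size, for some computable $h$. All our
reductions are many-one and run in polynomial time. Such a reduction also
transfers W[1]-hardness if the new parameter is bounded by a computable function
of the old one. We start from two hard problems.
\begin{description}
\item[(F2)] Deciding whether a graph has a clique of size $t$ is
NP-hard~\cite{Karp}, and W[1]-hard with parameter $t$~\cite{DF}.
\item[(F3)] Given a set $U$ of $3q$ elements and a family of 3-element subsets
in which every element lies in exactly three members, it is NP-hard to decide
whether $q$ of the members cover $U$~\cite{Gonzalez}. Such a cover is
necessarily \emph{exact}: it covers each element once.
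\end{description}

\section{Characterizing fixed-parameter tractability}\label{sect:fpt}

This section proves the first dichotomy, and along the way provides the
algorithms and the simulation lemma needed for the second.

\begin{theorem}[Krokhin and Marx~\cite{KM}]\label{thm:fpt}
If $\Gamma$ is Horn or flip separable, then \prob{\Gamma} is \textup{FPT}. For
every other finite $\Gamma$, it is \textup{W[1]}-hard.
\end{theorem}

We begin with the algorithm.

\begin{lemma}\label{lem:alg}
If $\Gamma$ is Horn or flip separable, then \prob{\Gamma} is \textup{FPT}.
\end{lemma}
\begin{proof}
Call a flip set $X$ of $f$ \emph{improving} if $w(f\oplus X)<w(f)$. Suppose that
$(\phi,f,k)$ has a solution, and let $X$ be a smallest improving flip set, so
that $|X|\le k$. We claim that no $Y$ with $\emptyset\ne Y\subsetneq X$ is a flip
set. If $\Gamma$ is flip separable, such a flip set would split $X$ into two
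smaller flip sets $Y$ and $X\setminus Y$. Their changes of weight add up to that
of $X$, so one of them would be improving. If $\Gamma$ is Horn, then
$\min(f,f\oplus X)$ is satisfying, so $X\cap f^{-1}(1)$ is an improving flip
set. Hence $X\subseteq f^{-1}(1)$, and $Y$ itself would be improving. This proves
the claim.

The algorithm grows a search tree from each one-element set of variables. A node
$Y$ that is a flip set is a leaf, and we accept if it is improving. At any other
node with $|Y|<k$, we pick one constraint violated by $f\oplus Y$ and create a
child $Y\cup\{x\}$ for each variable $x\notin Y$ of this constraint.

If $\emptyset\ne Y\subsetneq X$, then by the claim a constraint is picked at
$Y$. It is satisfied by $f\oplus X$, so it contains a variable of
$X\setminus Y$. Thus some branch reaches $X$, and the algorithm is correct. A
picked constraint is also satisfied by $f$, so it contains a variable of $Y$. If
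$r\ge2$ bounds the arities in $\Gamma$, then each node has at most $r-1$
children, and there are at most $nk(r-1)^{k-1}$ nodes in total.
\qed\end{proof}

\begin{corollary}\label{cor:poly}
If $\Gamma$ is \IHSB{} or width-2 affine, then \prob{\Gamma} is solvable in
polynomial time.
\end{corollary}
\begin{proof}
Replace each constraint by the clauses or equations that define it, and run the
same algorithm. In the width-2 affine case, $r=2$. In the \IHSB{} case,
$X\subseteq f^{-1}(1)$, so flipping a subset of $X$ never violates a negative
clause. We may therefore discard every node at which a negative clause is
picked, and all other clauses have at most two variables. In both cases there
are at most $nk$ nodes.
\qed\end{proof}

For the hardness proofs, we allow more general arguments in constraints.

\begin{definition}
We say that $\Gamma$ \emph{has negation} if $x\ne y$ is equivalent to
$R(t_1,\dots,t_r)$ for some $R\in\Gamma$ and $t_i\in\{x,y,0,1\}$. An
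\emph{extended constraint} is an expression $R(t_1,\dots,t_r)$ with
$R\in\Gamma$, where each $t_i$ is a variable, a constant, or, if $\Gamma$ has
negation, a negated variable. The set $\Gamma$ \emph{expresses} a relation $Q$
if $Q(x_1,\dots,x_m)$ is equivalent to a single extended constraint on
$x_1,\dots,x_m$. The problem \xprob{\Gamma} is \prob{\Gamma} with extended
constraints allowed.
\end{definition}

\begin{lemma}\label{lem:sim}
If $\Gamma$ is not \IHSB, then \xprob{\Gamma} reduces to \prob{\Gamma} in
polynomial time, with new parameter at most $3k$.
\end{lemma}
\begin{proof}
If $\Gamma$ has negation, we first remove negated variables. For each of the $n$
variables $x$, add variables $x',x''$ and constraints $x\ne x'$ and $x'\ne x''$,
written with a relation of $\Gamma$ and constants. Replace $\neg x$ by $x'$
everywhere. The satisfying assignments of the old and the new formula are in
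bijection, and this bijection adds $n$ to every weight and triples every
distance. So extending $f$ and tripling $k$ gives an equivalent instance.

Now let $(\phi,f,k)$ be an instance with constants but no negated variables. A
relation $R$ that is closed under changing a 1 to a 0 is \IHSB, being the
conjunction of the clauses $\bigvee_{i:b_i=1}\neg x_i$ over all $b\notin R$.
Hence there are $R\in\Gamma$, $a\in R$ and $i$ with $a_i=1$ and
$a\oplus\{i\}\notin R$. The constraint
\[
C(x)=R(a_1,\dots,a_{i-1},x,a_{i+1},\dots,a_r)
\]
holds exactly when $x=1$. Add variables $p_0,\dots,p_k$ with initial value 0,
variables $q_0,\dots,q_k$ with initial value 1, and the constraints
$C(q_0),\dots,C(q_k)$. Then replace every constraint, old or new, by copies
numbered $0,\dots,k$, writing $p_j$ for 0 and $q_j$ for 1 in copy $j$. The result
is a $\Gamma$-formula that is satisfied by the extended $f$. We keep the
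parameter $k$.

Every solution of $(\phi,f,k)$ extends to a solution of the new instance by
leaving the new variables unchanged. Conversely, let $g$ be a solution of the
new instance. It changes at most $k$ variables, so $g(p_j)=0$ and $g(q_j)=1$ for
some $j$. The copies numbered $j$ show that $g$ satisfies $\phi$ and that
$g(q_0)=\dots=g(q_k)=1$. Thus no new variable goes from 1 to 0, and the
restriction of $g$ to the old variables is a solution of $(\phi,f,k)$.
\qed\end{proof}

The following substitution is used in both dichotomies. For $a\in R$ and pairwise
disjoint sets $A_1,\dots,A_m$ of coordinates, define the relation
$R_a[A_1,\dots,A_m]$ to hold for $(x_1,\dots,x_m)$ if and only if
\[
\bigcup\{A_j : x_j=0\}\quad\text{is a flip set of } a.
\]
It is obtained from $R$ as follows. In a coordinate $i\in A_j$, put $x_j$ if
$a_i=1$ and $\neg x_j$ if $a_i=0$. In every other coordinate $i$, put the
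constant $a_i$. Hence, if $R\in\Gamma$, then $\Gamma$ expresses this relation
whenever $\Gamma$ has negation or $a$ is 1 on all the sets $A_j$.

Our first source of hardness is local search for vertex cover. The reduction is
that of Gaspers et al.~\cite{Gaspers}.

\begin{lemma}\label{lem:or}
\prob{\{x\vee y\}} is \textup{W[1]}-hard and \textup{NP}-hard.
\end{lemma}
\begin{proof}
Let $(G,t)$ be an instance of the problem in (F2), where we may assume that
$4\le t\le|V(G)|$. Put $p=\binom t2$ and $d=p-t-1$. Take one variable for each
edge, one for each vertex, and $d$ dummy variables. Add the constraint $e\vee v$
whenever $e$ is an edge and $v$ is an endpoint of $e$ or a dummy. Let $f$ be 1
exactly on the edges, and let $k=2p-1$.

Given a clique of size $t$, flip its edges, its vertices and all dummies. This
changes $p$ variables to 0 and $t+d=p-1$ variables to 1, and gives a solution.

Conversely, let $F$ be the set of edges that are 0 in a solution, and let $s$ be
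the number of their endpoints. Since $F\ne\emptyset$, we have $s\ge2$, and at
least $s+d$ variables change to 1. Therefore $s+d<|F|$ and $|F|+s+d\le 2p-1$.
Together these give $s+d\le p-1$, that is, $s\le t$. On the other hand,
\[
\binom s2-s\;\ge\;|F|-s\;\ge\;d+1\;=\;\binom t2-t .
\]
As $\binom s2-s$ is strictly increasing for $s\ge2$, we get $s=t$ and
$|F|=\binom t2$. So $F$ is the edge set of a clique of size $t$.
\qed\end{proof}

\begin{lemma}\label{lem:nonhorn}
If $\Gamma$ is not Horn, then $\Gamma$ expresses $x\vee y$, or $\Gamma$ is flip
separable and has negation.
\end{lemma}
\begin{proof}
By (F1), there are $R\in\Gamma$ and $a,b\in R$ with $\min(a,b)\notin R$. Put $x$
in the coordinates where $a_i>b_i$, put $y$ where $a_i<b_i$, and put the
constant $a_i$ elsewhere. The resulting relation contains $(1,0)$ and $(0,1)$
but not $(0,0)$, so it is $x\vee y$ or $x\ne y$.

It remains to express $x\vee y$ when $\Gamma$ has negation and is not flip
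separable. Take $R'\in\Gamma$ and $c\in R'$ with flip sets $S\subseteq T$ such
that $T\setminus S$ is not a flip set. The relation $P=R'_c[S,T\setminus S]$
contains $(1,1)$, $(0,1)$ and $(0,0)$ but not $(1,0)$. Hence $P(\neg x,y)$ is
$x\vee y$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:fpt}]
The tractable cases are Lemma~\ref{lem:alg}. If $\Gamma$ is neither Horn nor flip
separable, then it expresses $x\vee y$ by Lemma~\ref{lem:nonhorn}, so
\xprob{\Gamma} is W[1]-hard by Lemma~\ref{lem:or}. Since $\Gamma$ is not \IHSB,
Lemma~\ref{lem:sim} transfers the hardness to \prob{\Gamma}.
\qed\end{proof}

\section{Characterizing polynomial-time solvability}\label{sect:poly}

The second dichotomy needs one more structural lemma and one more reduction.

\begin{theorem}[Krokhin and Marx~\cite{KM}]\label{thm:poly}
If $\Gamma$ is \IHSB{} or width-2 affine, then \prob{\Gamma} is solvable in
polynomial time. For every other finite $\Gamma$, it is \textup{NP}-hard.
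\end{theorem}

Call a ternary relation $Q$ a \emph{selector} if
\[
(1,1,1),\ (0,1,0),\ (1,0,0)\in Q\qquad\text{and}\qquad(1,1,0)\notin Q .
\]
Thus a 0 in the last position forces a 0 in one of the first two, and either one
alone is enough. For example, $(x\wedge y)\to z$ and $x+y+z=1 \pmod 2$ are
selectors, and so is ``exactly one of $\neg x,\neg y,z$ is true''.

If $S$ and $T$ are flip sets of $a\in R$ and $S\cap T$ is not, then
\begin{equation}\label{eq:sel}
R_a[S\setminus T,\;T\setminus S,\;S\cap T]
\end{equation}
is a selector. Indeed, the four tuples above correspond to flipping
$\emptyset$, $S$, $T$ and $S\cap T$, respectively.

\begin{lemma}\label{lem:cross}
Let $R$ be \textup{(a)} Horn but not \IHSB, or \textup{(b)} flip separable but
not width-2 affine. Then some $a\in R$ has flip sets $S$ and $T$ such that
$S\cap T$ is not a flip set. In case \textup{(a)}, they can be chosen so that
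$a$ is 1 on $S\cup T$.
\end{lemma}
\begin{proof}
(a) Write $R$ as a conjunction of Horn clauses with as few occurrences of
literals as possible. Each literal of each clause is then the only true literal
of that clause under some tuple of $R$, since otherwise it could be deleted. As
$R$ is not \IHSB, one of the clauses is, up to renumbering coordinates,
\[
\neg x_1\vee\dots\vee\neg x_m\vee x_{m+1}\qquad\text{with } m\ge2 .
\]
Choose $a,b,c\in R$ under which its only true literal is $x_{m+1}$, $\neg x_1$
and $\neg x_2$, respectively. Let $S=\{i:a_i>b_i\}$ and $T=\{i:a_i>c_i\}$. These
are flip sets of $a$, because $a\oplus S=\min(a,b)$ and $a\oplus T=\min(a,c)$.
Among the coordinates of the clause, $S$ contains exactly $1$ and $m+1$, and $T$
contains exactly $2$ and $m+1$. Hence $a\oplus(S\cap T)$ violates the clause.

(b) Fix $a\in R$, and call its inclusion-minimal nonempty flip sets
\emph{blocks}. If two distinct blocks intersect, then their intersection is not
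a flip set, by minimality, and we are done. Suppose that the blocks are pairwise
disjoint.

Every flip set of $a$ is a union of blocks, since flip separability lets us
remove blocks from it one at a time. Conversely, let $A$ and $B$ be disjoint flip
sets of $a$. The tuple $a\oplus A$ has the flip sets $A$ and $A\cup B$, which
lead to $a$ and $a\oplus B$. So it also has the flip set $B$, which means that
$A\cup B$ is a flip set of $a$. Thus the flip sets of $a$ are exactly the unions
of blocks. But then $R$ is defined by the equations $x_i+x_j=a_i+a_j$ for $i,j$
in a common block and $x_i=a_i$ for $i$ in no block. So $R$ is width-2 affine, a
contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $\Gamma$ expresses a selector $Q$, and that $\Gamma$ expresses
$x\to y$ or has negation. Then \xprob{\Gamma} is \textup{NP}-hard.
\end{lemma}
\begin{proof}
We reduce from the problem in (F3). Take a variable $z$, a variable $x_A$ for
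each member $A$ of the family, and variables $y_u,y'_u$ for each $u\in U$. For
each $u$, with $A,B,C$ the three members containing it, add the constraints
\[
Q(y_u,y'_u,z),\qquad Q(x_A,x_B,y_u),\qquad Q(x_C,1,y'_u).
\]
The resulting formula $\psi$ is satisfied by the all-1 assignment. Call a
satisfying assignment of $\psi$ \emph{good} if it sets $z$ and at most $4q$ other
variables to 0. We claim that a good assignment exists if and only if $q$
members cover $U$.

Given such a cover, which is exact, set $z$ and the variables of its $q$ members
to 0. For each $u$, set $y_u=0$ if $u$ is covered by $A$ or $B$, and $y'_u=0$ if
it is covered by $C$. Set all other variables to 1. Every constraint receives
$(1,1,1)$, $(0,1,0)$ or $(1,0,0)$, and there are $q+3q$ zeros besides $z$.
Conversely, consider a good assignment. Since $(1,1,0)\notin Q$, for each $u$ one
of $y_u,y'_u$ is 0, and hence one of $x_A,x_B,x_C$ is 0. So the members whose
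variables are 0 cover $U$, and there are at most $4q-3q=q$ of them. This proves
the claim.

It remains to ensure that losing weight is the same as setting $z$ to 0. We start
from the all-1 assignment of $\psi$.
\begin{itemize}
\item If $\Gamma$ expresses $x\to y$, add $z\to v$ for every variable $v$ other
than $z$, and let $k=4q+1$. The new constraints are vacuous when $z=0$, and allow
only the initial assignment when $z=1$.
\item If $\Gamma$ has negation, add for every variable $v$ other than $z$ a new
variable $\hat v$ with initial value 0 and the constraint $v\ne\hat v$. Let
$k=8q+1$. The weight of a satisfying assignment is now a constant plus the value
of $z$, and each 0 of $\psi$ other than $z$ contributes 2 to the distance.
\end{itemize}
In both cases, the solutions correspond exactly to the good assignments.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:poly}]
The tractable cases are Corollary~\ref{cor:poly}. Let $\Gamma$ be neither
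\IHSB{} nor width-2 affine. By Lemma~\ref{lem:sim}, it suffices to show that
\xprob{\Gamma} is NP-hard.

Suppose that $\Gamma$ is Horn. By Lemma~\ref{lem:cross}(a), it expresses a
selector $Q$ of the form~\eqref{eq:sel} without using negated variables.
Substituting variables and constants preserves closure under minimum, so $Q$
contains the minimum $(0,0,0)$ of $(0,1,0)$ and $(1,0,0)$. If $(1,0,1)\in Q$,
then $Q(1,x,y)$ is $x\to y$. Otherwise $Q(x,y,x)$ is $x\to y$. So
Lemma~\ref{lem:cover} applies.

Suppose that $\Gamma$ is not Horn. If it expresses $x\vee y$, then
Lemma~\ref{lem:or} applies. Otherwise, by Lemma~\ref{lem:nonhorn}, it is flip
separable and has negation. Then it expresses a selector by
Lemma~\ref{lem:cross}(b) and~\eqref{eq:sel}, and Lemma~\ref{lem:cover} applies
again.
\qed\end{proof}

\end{document}
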